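\documentclass[preprint,prd,nofootinbib,tightenlines,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\M}{{\cal M}}
\newcommand{\W}{{\cal W}}
\newcommand{\Br}{{\cal B}}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\title{Separating Scotogenic Higgs Boson Decays from Lepton Flavor Violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The LHC now limits invisible Higgs decays to about 10\%, and the limits on charged-lepton flavor violation keep tightening. The scotogenic model with fermionic dark matter ties the two together, because the Yukawa couplings that let the Higgs boson decay into the new particles also mix the lepton flavors. Earlier work reconciled them with special textures or numerical scans. We treat all complex Yukawa matrices at once. For three singlet fermions, we prove at one loop that the least flavor violation compatible with a given three-body Higgs width lies between two explicit multiples of that width times the smallest diagonal element of the inverse neutrino mass matrix. It can be made arbitrarily small if and only if a diagonal cofactor of the neutrino mass matrix vanishes. With two singlets this is never possible, and with four it always is. We give the required couplings in closed form, with an example that has a 4\% invisible branching ratio and satisfies the limits on radiative lepton decays, $\mu\to3e$, and $\mu$-$e$ conversion. We also show that the relic density makes the dark-matter contribution to the exotic width a known function of the diphoton rate.
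\end{abstract}

\maketitle

\section{Introduction}

Recent measurements have narrowed the room for light particles coupled to the Higgs boson and the leptons. ATLAS finds $\Br(h\to{\rm invisible})<0.107$~\cite{inv}, and MEG~II finds $\Br(\mu\to e\gamma)<1.5\times10^{-13}$~\cite{meg}. Both results bear on any model in which the particles responsible for neutrino mass are light enough to appear in Higgs decays.

A simple model of this kind is the scotogenic model of Ma~\cite{ma}, whose lightest singlet fermion can be the dark matter (DM). Ho and Tandean~\cite{ht} found that its three-body Higgs decays can have branching ratios above 10\%. They used a real two-parameter mixing matrix and special solutions for the Yukawa couplings, tuned at the per-mill level to suppress $\ell\to\ell'\gamma$.

Lepton flavor violation (LFV) in the model has since been studied more fully. Toma and Vicente~\cite{tv} computed $\ell\to3\ell'$ and $\mu$-$e$ conversion. Vicente and Yaguna~\cite{vy} scanned real Yukawa couplings and found that future muon experiments would cover all of their points in which DM self-annihilation sets the relic density. Ibarra, Yaguna, and Zapata~\cite{iyz} analyzed two singlets. Building on Ref.~\cite{di}, they noted that the radiative amplitudes can always be canceled, and that conversion then need not cancel. For the Higgs boson, Liu, Wang, and Xie~\cite{lwx} evaluated the exotic decays at fixed relic density in a related model with one lepton flavor and no neutrino masses. To our knowledge, it has not been determined how small LFV can be for a general Yukawa matrix when the Higgs width or the DM coupling is held fixed.

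We answer this question up to explicit constants, for either mass ordering and arbitrary phases. The answer depends on one number built from the neutrino mass matrix $\M$,
\begin{equation}\label{omega}
\omega=\frac{\min_\alpha|\W_{\alpha\alpha}|}{\Sigma}\,,\qquad
\W=\M^{-1},\qquad \Sigma=\sum_{\beta,\gamma}|\W_{\beta\gamma}|\,.
\end{equation}
With three singlets, the smallest attainable LFV amplitude is bounded above and below by multiples of $\omega$ times the three-body Higgs width. We also show that the first benchmark of Ref.~\cite{ht} violates the conversion limit, give a solution that does not, and derive the correlation with $h\to\gamma\gamma$ that was not apparent there.

Section~\ref{int} specifies the model, and Section~\ref{mat} constructs a family of Yukawa matrices. In Section~\ref{con} we derive the two-sided bound and impose the relic density. Section~\ref{hig} applies the results to Higgs decays, and Section~\ref{sum} concludes. Technical steps are in the appendices. All numbers follow from closed formulas, without scans or simulations.

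\section{Interactions\label{int}}

The new fields are a scalar doublet $\eta=(H^+,\eta^0)^{\rm T}$ and Majorana singlets $N_k$, all odd under an unbroken $Z_2$. Unless stated otherwise there are three singlets, with masses $M_1<M_2\le M_3$, and $N_1$ is the lightest odd particle. In the notation of Ref.~\cite{ht}, the potential contains
\begin{equation}
\mu_2^2\,\eta^\dagger\eta+\lambda_3(\Phi^\dagger\Phi)(\eta^\dagger\eta)+\lambda_4|\Phi^\dagger\eta|^2
+\tfrac12\lambda_5\bigl[(\Phi^\dagger\eta)^2+{\rm H.c.}\bigr].
\end{equation}
We work to first order in $\lambda_5$, which can be taken positive. The charged and neutral scalars then have masses $m_H^2=\mu_2^2+\lambda_3v^2/2$ and $m_0^2=m_H^2+\lambda_4v^2/2$, and
\begin{align}\label{lag}
{\cal L}\supset{}&-\frac{2h}{v}\bigl[(m_0^2-\mu_2^2)|\eta^0|^2+(m_H^2-\mu_2^2)H^+H^-\bigr]\nonumber\\
&+\bigl[Y_{\alpha k}\bigl(\bar\ell_\alpha H^--\bar\nu_\alpha\eta^{0*}\bigr)P_RN_k+{\rm H.c.}\bigr].
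\end{align}
We denote the $k$th column of $Y$ by $\bm y_k$ and its norm by $y_k$.

The one-loop neutrino mass matrix is~\cite{ma,iyz}
\begin{equation}\label{mnu}
\M=\sum_k\Lambda_k\,\bm y_k\bm y_k^{\rm T},\qquad
\Lambda_k=\frac{\lambda_5v^2}{32\pi^2}L_k,\qquad
L_k=\int_0^1\frac{z\,M_k\,dz}{z\,m_0^2+(1-z)M_k^2}>0 .
\end{equation}
It is diagonalized by ${\cal U}^{\rm T}\M\,{\cal U}=\hat m={\rm diag}(m_1,m_2,m_3)$. The factor of two by which $\Lambda_k$ differs from Ref.~\cite{ht} only rescales $\lambda_5$.

\section{Mixing and Yukawa matrices\label{mat}}

We make no assumption about the form of $\cal U$. For now we take $\M$ to be invertible and to have no vanishing element. The other cases are treated in Section~\ref{leo} and Appendix~\ref{ext}.

We need solutions of Eq.~(\ref{mnu}) in which $N_1$ couples mainly to one flavor. We call that flavor $\tau$, although the labels may be permuted. For complex $t$ define
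\begin{equation}
\bm b=(0,t,1)^{\rm T},\qquad
\bm b'=\bigl(0,-(\W\bm b)_\tau,(\W\bm b)_\mu\bigr)^{\rm T},\qquad
w=\bm b^{\rm T}\W\bm b .
\end{equation}
For any $t$ with $w\ne0$, a solution is
\begin{equation}\label{sol}
\Lambda_1\bm y_1\bm y_1^{\rm T}=\frac{\bm b\bm b^{\rm T}}{w},\qquad
\Lambda_2\bm y_2\bm y_2^{\rm T}=\frac{\det\M}{\M_{ee}}\,\frac{\bm b'\bm b'^{\rm T}}{w},\qquad
\Lambda_3Y_{\alpha3}Y_{\beta3}=\frac{\M_{e\alpha}\M_{e\beta}}{\M_{ee}} .
\end{equation}
To verify it, subtract the third term from $\M$. The remainder,
\begin{equation}
\M'_{\alpha\beta}=\M_{\alpha\beta}-\M_{e\alpha}\M_{e\beta}/\M_{ee},
\end{equation}
is confined to the $\mu\tau$ block. There it is a Schur complement, so it is the inverse of the $\mu\tau$ block of $\W$, and that block has determinant $\M_{ee}/\det\M$. Since $\bm b^{\rm T}\W\bm b'=0$ and $\bm b'^{\rm T}\W\bm b'=w\M_{ee}/\det\M$, the first two terms in Eq.~(\ref{sol}) add up to $\M'$.

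At fixed $y_1$, the first relation determines $\lambda_5$. For $t=0$ the matrix $Y$ is triangular, a form familiar from the seesaw~\cite{tri}, and
\begin{equation}\label{t0}
\Lambda_1y_1^2=1/|\W_{\tau\tau}|,\qquad \Lambda_2Y_{\mu2}Y_{\tau2}=\M'_{\mu\tau}.
\end{equation}

Matrices with $\omega=0$ are the known textures with one vanishing diagonal cofactor~\cite{cof}. Because $\W_{\alpha\alpha}=\sum_i{\cal U}_{\alpha i}^2/m_i$, the Majorana phases can make this element vanish exactly when the three numbers $|{\cal U}_{\alpha i}|^2/m_i$ obey the triangle inequalities. For illustrations we use normal ordering with
\begin{gather}
\sin^2\theta_{12}=0.307,\quad \sin^2\theta_{23}=0.56,\quad \sin^2\theta_{13}=0.022,\quad \delta_{CP}=180^\circ,\nonumber\\
\Delta m^2_{21}=7.49\times10^{-5}\,{\rm eV}^2,\quad \Delta m^2_{31}=2.534\times10^{-3}\,{\rm eV}^2,\label{osc}
\end{gather}
all within one sigma of the fit without Super-Kamiokande atmospheric data in Ref.~\cite{nufit}. The triangle then first closes at $m_1=1.4$~meV for $\alpha=\mu$ and at $m_1=6.4$~meV for $\alpha=\tau$. It never closes for $\alpha=e$.

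\section{Constraints\label{con}}

\subsection{Low-energy observables\label{leo}}

The photon couples to two charged leptons through a dipole form factor and a charge-radius form factor. They are proportional to the matrices~\cite{tv}
\begin{equation}
D=\sum_kF_k\,\bm y_k\bm y_k^\dagger,\qquad E=\sum_kG_k\,\bm y_k\bm y_k^\dagger .
\end{equation}
Here $F_k=F(x_k)$ and $G_k=G(x_k)$, with $x_k=M_k^2/m_H^2$ and the positive functions given in Appendix~\ref{loop}. The rates are~\cite{tv,lhjl}
\begin{align}
\Br(\ell_\beta\to\ell_\alpha\gamma)&=\frac{3\alpha_{\rm em}|D_{\alpha\beta}|^2}{64\pi G_{\rm F}^2m_H^4}\,\Br(\ell_\beta\to\ell_\alpha\nu\bar\nu),\label{rad}\\
{\rm CR}(\mu\to e)&=\frac{\alpha_{\rm em}^5m_\mu^5\,Z Z_{\rm eff}^4F_p^2}{(4\pi)^4\,\Gamma_{\rm capt}\,m_H^4}\,\bigl|\tfrac13E_{e\mu}-D_{e\mu}\bigr|^2 .\label{cr}
\end{align}
For gold, the factor multiplying $|E_{e\mu}/3-D_{e\mu}|^2/m_H^4$ is $3.2\times10^3$~GeV$^4$. (Reference~\cite{iyz} uses twice this value, which would change none of our conclusions.) The elements $E_{e\tau}$ and $E_{\mu\tau}$ similarly enter $\tau\to\ell+{\rm hadrons}$. None of these processes has a scotogenic box diagram that could cancel the photon exchange. We therefore measure LFV by
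\begin{equation}
\epsilon=\max_{\alpha\ne\beta}\,\max\bigl(|D_{\alpha\beta}|,|E_{\alpha\beta}|\bigr).
\end{equation}

The limits on the radiative decays~\cite{meg,tau} amount to
\begin{equation}\label{lim}
\bigl(|D_{e\mu}|,|D_{e\tau}|,|D_{\mu\tau}|\bigr)/m_H^2<\bigl(4.3\times10^{-10},\,4.8\times10^{-7},\,5.5\times10^{-7}\bigr)\,{\rm GeV}^{-2}.
\end{equation}
In addition, ${\rm CR}({\rm Au})<7\times10^{-13}$ and $\Br(\mu\to3e)<10^{-12}$~\cite{sindrum}.

Canceling $D$ is not enough. The first benchmark of Ref.~\cite{ht} has $m_H=70$~GeV, $M_k=(9,13,63)$~GeV, and $Y_{ek}Y_{\mu k}=(-0.1591,\,0.1266,\,0.0645)$. The loop factors are $F_k=(0.1618,\,0.1574,\,0.0903)$ and $G_k=(0.3307,\,0.3279,\,0.2602)$. Thus $D_{e\mu}$ cancels to the accuracy of the inputs, whereas $E_{e\mu}=5.7\times10^{-3}$. This gives ${\rm CR}({\rm Au})\simeq5\times10^{-10}$, about 700 times the limit.

We now bound $\epsilon$ for an arbitrary solution of Eq.~(\ref{mnu}). Define
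\begin{equation}
r_k=\frac{\Lambda_k}{F_k},\qquad g_k=\frac{G_k}{F_k},\qquad
\zeta=\frac{m_{\max}}{r_{\min}},\qquad m_{\rm off}=\min_{\alpha\ne\beta}|\M_{\alpha\beta}|,
\end{equation}
where $m_{\max}$ is the largest neutrino mass and $r_{\min}=\min_kr_k$. The argument has two steps. The first shows that small LFV requires small $\zeta$, that is, comparatively large $\lambda_5$. The second shows that small $\zeta$ forces the couplings into a direction restricted by $\W$.

\emph{First step.} Appendix~\ref{loop} proves that $G/F$ is strictly increasing, so $\gamma_k=g_k-g_1>0$ for $k=2,3$. The singlet $N_1$ drops out of $Q=E-g_1D$, whose elements are
\begin{equation}
Q_{\alpha\beta}=p_{\alpha\beta}+q_{\alpha\beta},\qquad
p_{\alpha\beta}=\gamma_2F_2Y_{\alpha2}Y_{\beta2}^*,\qquad
q_{\alpha\beta}=\gamma_3F_3Y_{\alpha3}Y_{\beta3}^* .
\end{equation}
These two terms cannot cancel for all three flavor pairs. Indeed, $p_{e\mu}p_{\mu\tau}p_{\tau e}$ and $q_{e\mu}q_{\mu\tau}q_{\tau e}$ are both real and nonnegative. If none of the six factors vanishes, the three relative phases $\theta_{\alpha\beta}=\arg(p_{\alpha\beta}/q_{\alpha\beta})$ therefore sum to zero modulo $2\pi$. If each were less than $\pi/3$ away from $\pi$, their sum would be less than $\pi$ away from $3\pi$, which is impossible. Hence some pair has $\cos\theta_{\alpha\beta}\ge-1/2$, and for that pair
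\begin{equation}\label{pair}
|Q_{\alpha\beta}|^2\ge|p_{\alpha\beta}|^2+|q_{\alpha\beta}|^2-|p_{\alpha\beta}q_{\alpha\beta}|
\ge\tfrac34\max\bigl(|p_{\alpha\beta}|^2,|q_{\alpha\beta}|^2\bigr).
\end{equation}
If one of the six factors vanishes, Eq.~(\ref{pair}) holds trivially for its pair.

For the pair so selected, let $c_k=F_k|Y_{\alpha k}Y_{\beta k}|$. Since $|Q_{\alpha\beta}|\le(1+g_1)\epsilon$, we have
\begin{equation}\label{ck}
c_k\le\frac{2(1+g_1)}{\sqrt3\,\gamma_k}\,\epsilon\quad(k=2,3),\qquad c_1\le\epsilon+c_2+c_3 .
\end{equation}
Equation~(\ref{mnu}) gives $|\M_{\alpha\beta}|\le\sum_kr_kc_k$. It follows that
\begin{equation}\label{step1}
\zeta\le K\,\frac{m_{\max}}{m_{\rm off}}\,\epsilon,\qquad
K=\frac1{r_{\min}}\Biggl[r_1+\frac{2(1+g_1)}{\sqrt3}\sum_{k=2,3}\frac{r_1+r_k}{\gamma_k}\Biggr].
\end{equation}
The constant $K$ depends only on the masses of the new particles, and not on $Y$ or $\lambda_5$. In particular, $\epsilon$ never vanishes exactly.

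\emph{Second step.} Let $X$ be the matrix with columns $\sqrt{F_k}\,\bm y_k$, and let $r={\rm diag}(r_k)$. Then
\begin{equation}
D=XX^\dagger,\qquad \M=XrX^{\rm T},\qquad X^{\rm T}\W X=r^{-1}.
\end{equation}
The Casas--Ibarra matrix~\cite{ci} $R=\hat m^{-1/2}{\cal U}^{\rm T}Xr^{1/2}$ obeys $R^{-1}=R^{\rm T}$. Its set of singular values is thus invariant under inversion, and the middle one equals unity. The second singular value of $X={\cal U}^*\hat m^{1/2}R\,r^{-1/2}$ is then at most $\sqrt\zeta$. If $d$ is the largest eigenvalue of $D$ and $\bm u$ is a corresponding unit eigenvector, we can write
\begin{equation}
D=d\,\bm u\bm u^\dagger+D',\qquad 0\le D'\le\zeta,\qquad \tr D\le d+2\zeta .
\end{equation}
The matrix $D'-\zeta/2$ has norm at most $\zeta/2$, so
\begin{equation}\label{uu}
d\,|u_\beta u_\gamma|\le\epsilon'\equiv\epsilon+\zeta/2\qquad(\beta\ne\gamma).
\end{equation}
There is also a unit vector $\bm u'$ with $X\bm u'=\sqrt d\,\bm u$, which gives
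\begin{equation}\label{conic}
d\,|\bm u^{\rm T}\W\bm u|=|\bm u'^{\rm T}r^{-1}\bm u'|\le1/r_{\min}\le\zeta\,\Sigma .
\end{equation}
The last inequality uses $\Sigma\ge\|\W\|\ge1/m_{\max}$.

Let $u_\alpha$ be the component of largest modulus. For $\beta\neq\alpha$ we have $|u_\beta|^2\le|u_\alpha u_\beta|$. Equation~(\ref{uu}) therefore holds for every $(\beta,\gamma)\ne(\alpha,\alpha)$, and $d|u_\alpha|^2\ge d-2\epsilon'$. Isolating the $\alpha\alpha$ term in Eq.~(\ref{conic}) yields
\begin{equation}
|\W_{\alpha\alpha}|\,(d-2\epsilon')\le\zeta\,\Sigma+\epsilon'\bigl(\Sigma-|\W_{\alpha\alpha}|\bigr).
\end{equation}
Hence $\omega(d-\epsilon')\le\zeta+\epsilon'$. Since $\omega\le1/3$,
\begin{equation}\label{step2}
\omega\,\tr D\le\tfrac13(4\epsilon+7\zeta).
\end{equation}
Combining Eqs.~(\ref{step1}) and (\ref{step2}), we obtain for every Yukawa matrix and every $\lambda_5$
\begin{equation}\label{lower}
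\omega\sum_kF_k\,y_k^2\le C_1\,\epsilon,\qquad C_1=\frac43+\frac{7K}{3}\,\frac{m_{\max}}{m_{\rm off}} .
\end{equation}

The linear dependence on $\omega$ cannot be improved. Label the flavors so that $|\W_{\tau\tau}|=\omega\Sigma$. For $\omega>0$, take Eq.~(\ref{sol}) with $t=0$. Equation~(\ref{t0}) and $G_k>F_k$ give
\begin{equation}\label{upper}
\epsilon\le C_2\,\omega\,y_1^2,\qquad
C_2=\Sigma\Biggl[\frac{L_1}{L_2}G_2|\M'_{\mu\tau}|
+\frac{L_1}{L_3}G_3\max_{\alpha\ne\beta}\biggl|\frac{\M_{e\alpha}\M_{e\beta}}{\M_{ee}}\biggr|\Biggr].
\end{equation}
For $\omega=0$ we have $\W_{\mu\tau}^2=-\M_{ee}/\det\M\ne0$, so $w=2t\W_{\mu\tau}+t^2\W_{\mu\mu}$ is nonzero at small $t\neq0$. At fixed $y_1$, Eq.~(\ref{sol}) then has bounded couplings and $\epsilon={\cal O}(t)$.

The box diagrams are suppressed as well. In these solutions $Y_{e1}=Y_{e2}=0$. The couplings $Y_{\mu1}$ and $Y_{\mu2}$ are at most of order $\omega$ (or $t$), and $y_3$ is of order $\sqrt\omega$ (or $\sqrt{|t|}$). A flavor-violating diagram needs at least one of these couplings, and the couplings of $N_3$ occur in pairs. Every one-loop LFV amplitude is therefore of order $\omega$ (or $t$).

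Let $\epsilon_{\min}$ be the infimum of $\epsilon$ over all $Y$ and $\lambda_5$ that reproduce $\M$ at a given $y_1$. We have shown that
\begin{equation}\label{two}
\frac{F_1}{C_1}\,\omega\,y_1^2\;\le\;\epsilon_{\min}\;\le\;C_2\,\omega\,y_1^2 ,
\end{equation}
where neither constant is singular at $\omega=0$. Thus \emph{LFV can be made arbitrarily small at fixed $y_1>0$ if and only if a diagonal cofactor of $\M$ vanishes}. Appendix~\ref{ext} shows that this criterion survives when $M_2$ and $M_3$ are allowed to become arbitrarily large with perturbative couplings. It also extends the criterion to matrices with texture zeros.

The limit $\epsilon\to0$ requires growing $\lambda_5$, and hence a cancellation among the singlet contributions to $\M$, as in the low-scale seesaw~\cite{ks}. We have let $\lambda_5$ range freely in Eq.~(\ref{mnu}). Its typical size is $10^{-10}$~\cite{vy}, so the condition $\lambda_5\lesssim10^{-2}$ matters only once the amplitudes have fallen by a factor of about $10^8$.

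The $\tau$ amplitudes cannot be left out of Eq.~(\ref{lower}). In Eq.~(\ref{sol}), $\mu\to e$ transitions come from $N_3$ alone, and $y_3^2\propto|w|$ at fixed $y_1$. Taking $t$ near a root of $w$ suppresses them for any $\omega$, at the price of $\tau\to\mu\gamma$. The complete coverage by muon experiments found in Ref.~\cite{vy} therefore does not extend to general Yukawa matrices.

The other numbers of singlets are simpler. Suppose that there are two, or three with a massless neutrino. Then $Y$ has rank two and $\bm n^{\rm T}Y=0$, where $\bm n$ is the column of $\cal U$ belonging to the massless state. From $\bm n^{\rm T}D=0$ we get $n_\alpha D_{\alpha\alpha}=-\sum_{\beta\ne\alpha}n_\beta D_{\beta\alpha}$, and so
\begin{equation}\label{rank2}
\sum_kF_k\,y_k^2\le\sum_{\alpha<\beta}|D_{\alpha\beta}|\biggl(\frac{|n_\alpha|}{|n_\beta|}+\frac{|n_\beta|}{|n_\alpha|}\biggr).
\end{equation}
No element of $\cal U$ vanishes, so LFV has a positive floor.

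With four singlets there is no floor. If $\W_{\tau\tau}=0$, three already suffice. Otherwise, either $\M$ is singular or subtracting $1/\W_{\tau\tau}$ from its $\tau\tau$ element makes it so. The resulting matrix has rank at most two and can be generated by $N_2$ and $N_3$. Let $N_1$ and $N_4$ couple only to $\tau$, with $Y_{\tau4}$ chosen so that together they supply the subtracted amount. Raising $\lambda_5$ at fixed $y_1$ then sends $y_2$ and $y_3$ to zero.

\subsection{Fermionic dark matter\label{dm}}

We use the standard freeze-out approximation, with massless leptons and without coannihilation or loop-induced resonances. The annihilation rate is $\sigma v_{\rm rel}=b\,v_{\rm rel}^2$, where~\cite{kms,ht}
\begin{equation}
b=\frac{y_1^4M_1^2}{48\pi}\bigl[f(m_0)+f(m_H)\bigr],\qquad f(m)=\frac{M_1^4+m^4}{(M_1^2+m^2)^4}.
\end{equation}
The relic density is $\Omega\hat h^2=1.07\times10^9\,{\rm GeV}^{-1}x_f^2/(3b\sqrt{g_*}\,m_{\rm Pl})$. Setting $\Omega\hat h^2=0.12$, $x_f=22$, and $g_*=80$ gives
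\begin{equation}\label{relic}
y_1^2=\frac{\kappa}{M_1\sqrt{f(m_0)+f(m_H)}},\qquad \kappa\simeq1.4\times10^{-3}\,{\rm GeV}^{-1}.
\end{equation}
The numerical results below inherit the uncertainty of this approximation. The relic density fixes $y_1$ whatever the flavor structure, so Eq.~(\ref{two}) applies directly to thermal DM.

For a massless lightest neutrino, Eqs.~(\ref{osc}), (\ref{lim}), and (\ref{rank2}) give $F_1y_1^2/m_H^2<2.4\times10^{-6}$~GeV$^{-2}$. If $m_0\ge m_H$, then $f(m_0)\le f(m_H)$, and Eqs.~(\ref{relic}) and (\ref{Fbound}) give $F_1y_1^2/m_H^2\ge\kappa/(6\sqrt2\,M_1)$. Hence
\begin{equation}
M_1\gtrsim69\ {\rm GeV}>m_h/2 ,
\end{equation}
and every Higgs decay into the new particles is closed. The bound of 140~GeV in Ref.~\cite{iyz} is higher, but it assumes a texture zero and no cancellations. Ours holds for every texture.

With a massive lightest neutrino, light DM satisfies the flavor limits. Take Eq.~(\ref{osc}) with $m_1=5$~meV and $\M={\cal U}\,{\rm diag}(m_1,-m_2,-m_3)\,{\cal U}^{\rm T}$, where $\cal U$ is real and the signs stand for the Majorana phases. This gives
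\begin{equation}
\M=\begin{pmatrix}-0.725&1.059&10.08\\1.059&-31.09&-21.75\\10.08&-21.75&-23.77\end{pmatrix}{\rm meV},\qquad
\frac1{\W_{\tau\tau}}=118\ {\rm meV},\qquad \omega=0.016 .
\end{equation}
Choose $m_0=65$~GeV, $m_H=100$~GeV, and $M_k=(40,\,200,\,3000)$~GeV. Equations~(\ref{sol}) and (\ref{relic}) with $t=0$ yield
\begin{equation}\label{ex}
Y=\begin{pmatrix}0&0&0.0627\,i\\0&0.205\,i&-0.0916\,i\\0.478&0.0489\,i&-0.872\,i\end{pmatrix},\qquad \lambda_5=4.3\times10^{-10}.
\end{equation}
From Eqs.~(\ref{rad}) and (\ref{cr}), and the $\mu\to3e$ formula of Ref.~\cite{tv} including the boxes, we find
\begin{gather}
\Br(\mu\to e\gamma)\simeq3.5\times10^{-14},\quad
{\rm CR}({\rm Au})\simeq2\times10^{-15},\quad
\Br(\mu\to3e)\simeq3\times10^{-16},\nonumber\\
\Br(\tau\to\mu\gamma)\simeq3\times10^{-10},\quad
\Br(\tau\to e\gamma)\simeq6\times10^{-13}.
\end{gather}
All five are below the limits. The solution needs three vanishing or very small couplings, but no cancellation between singlets in any LFV amplitude.

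\section{Implications for Higgs boson decay\label{hig}}

For scalar masses above $m_h/2$, the leading exotic modes are $h\to\eta^0\nu N_k$ and $h\to H^\pm\ell^\mp N_k$~\cite{ht}. Neglecting lepton masses and scalar widths, Eq.~(\ref{lag}) gives the spin-summed squared amplitude
\begin{equation}
\sum_{\rm spins}|{\cal A}|^2=\frac{4(m^2-\mu_2^2)^2}{v^2}\,|Y_{\alpha k}|^2\,\frac{s-M_k^2}{(m^2-s)^2}.
\end{equation}
Here $m$ is $m_0$ or $m_H$, and $s$ is the squared invariant mass of the two fermions. Summing over flavors and conjugate states, the total three-body width is
\begin{gather}
\Gamma_3=\sum_k\hat\Gamma_k\,y_k^2,\qquad
\hat\Gamma_k=\sum_{m=m_0,m_H}\frac{(m^2-\mu_2^2)^2}{32\pi^3m_hv^2}\,J(m,M_k),\label{G3}\\
J(m,M)=\int_{M^2}^{(m_h-m)^2}\!ds\,\frac{(s-M^2)^2\sqrt{[(m_h+m)^2-s][(m_h-m)^2-s]}}{m_h^2\,s\,(m^2-s)^2},\label{J}
\end{gather}
with $J=0$ for a closed channel. Appendix~\ref{ps} evaluates $J$ in closed form.

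Assume $\hat\Gamma_1>0$. For any Yukawa matrix,
\begin{equation}
\hat\Gamma_1y_1^2\le\Gamma_3\le\max_k(\hat\Gamma_k/F_k)\sum_kF_ky_k^2 .
\end{equation}
Moreover, the solutions (\ref{sol}) produce any prescribed $\Gamma_3$ for a suitable $y_1$. Equations~(\ref{lower}) and (\ref{upper}) then give our main result. At fixed masses and $\mu_2^2$, the least flavor violation among all Yukawa matrices that reproduce $\M$ and the Higgs width $\Gamma_3$ obeys
\begin{equation}\label{main}
\boxed{\;\frac{\omega\,\Gamma_3}{C_1\max_k(\hat\Gamma_k/F_k)}\;\le\;\epsilon_{\min}(\Gamma_3)\;\le\;\frac{C_2\,\omega\,\Gamma_3}{\hat\Gamma_1}\;}
\end{equation}
A three-body Higgs signal can thus be separated from LFV precisely when $\omega=0$.

When the scalars are too heavy for these modes, $h\to N_kN_l$ can still occur at one loop~\cite{lwx}. Its amplitude is bilinear in $Y$, so Eq.~(\ref{lower}) bounds its rate by a constant times $(\epsilon/\omega)^2$.

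We turn to the diphoton rate. Relative to its standard-model value, it is~\cite{idm}
\begin{equation}\label{gg}
{\cal R}_{\gamma\gamma}=\biggl(1-\frac{\xi A_0}{6.5}\biggr)^{\!2},\qquad
\xi=1-\frac{\mu_2^2}{m_H^2},\qquad
A_0=\frac{\arcsin^2\!\sqrt a-a}{a^2},\qquad a=\frac{m_h^2}{4m_H^2},
\end{equation}
where 6.5 is the magnitude of the combined $W$ and top loops. We take the branch on which the amplitude keeps its standard sign, so that $\xi=6.5\,(1-\sqrt{{\cal R}_{\gamma\gamma}})/A_0$. Eliminating $\mu_2^2$ and $y_1$ from Eq.~(\ref{G3}) gives
\begin{equation}\label{corr}
\Gamma_3\ge\frac{\kappa\,\Bigl\{\bigl[m_0^2-(1-\xi)m_H^2\bigr]^2J(m_0,M_1)+\xi^2m_H^4\,J(m_H,M_1)\Bigr\}}
{32\pi^3m_hv^2M_1\sqrt{f(m_0)+f(m_H)}} .
\end{equation}
This contains no Yukawa coupling and no neutrino parameter. It holds for any number of singlets, and it is an equality whenever only $N_1$ can be produced.

The exotic width is then a parabola in $\sqrt{{\cal R}_{\gamma\gamma}}$. If a neutral channel is open and $m_H>m_0$, the Higgs boson cannot look standard in both observables. When the charged channel is closed, the width vanishes only at $\xi=1-m_0^2/m_H^2$, where ${\cal R}_{\gamma\gamma}$ takes a value ${\cal R}_0<1$. This extends above the two-body threshold the diphoton suppression known from the inert doublet model~\cite{idm}.

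\begin{table}[t]
\caption{Predictions of Eq.~(\ref{corr}) when only $N_1$ is accessible, for $m_h=125$~GeV and a standard width of 4.1~MeV. Masses are in GeV. The invisible branching ratio $\Br_{\rm inv}$ is quoted at ${\cal R}_{\gamma\gamma}=1$. It vanishes at ${\cal R}_0$ and reaches the limit 0.107 at ${\cal R}_{\max}$.\label{tab}}
\begin{tabular}{|ccc|cc|ccc|}\hline
~$M_1$~&~$m_0$~&~$m_H$~&~$y_1^2$~&~$J(m_0,M_1)$~&~$\Br_{\rm inv}$ (\%)~&~${\cal R}_0$~&~${\cal R}_{\max}$~\\ \hline\hline
40&65&100&0.229&0.163&3.9&0.926&1.06\\
40&65&120&0.242&0.163&11.7&0.917&1.00\\
40&70&120&0.260&0.0147&1.1&0.922&1.19\\
25&70&120&0.322&0.0839&7.3&0.922&1.02\\ \hline
\end{tabular}
\end{table}

Table~\ref{tab} lists some examples, the first row being the solution (\ref{ex}). In all of them the charged channel is closed and $\eta^0$ decays into $\nu N_1$, so the signal is invisible. As a check, Eq.~(\ref{G3}) with $m_h=125$~GeV gives a branching ratio of 22\% for the third benchmark of Ref.~\cite{ht}, where 23\% was found with $m_h=125.5$~GeV.

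These results have two limitations. First, $C_1$ and $C_2$ are not optimized, and the two sides of Eq.~(\ref{main}) can differ by orders of magnitude. What is optimal is the dependence on $\omega$ and $\Gamma_3$, and the lower bound need not be within experimental reach. Second, the charged scalar in Eq.~(\ref{ex}) decays like a left-handed stau. We have not recast the LHC searches for staus~\cite{stau}, which may exclude some or all of the points in Table~\ref{tab}. Equations~(\ref{lower}) and (\ref{two}) hold for arbitrary scalar masses and do not depend on this question.

\section{Conclusions\label{sum}}

We have determined, for general Yukawa couplings, when scotogenic Higgs decays and thermal singlet DM can be separated from charged-lepton flavor violation. With three singlets, the dipole and charge-radius amplitudes cannot cancel together for all flavor pairs. The smallest attainable amplitude scales as the three-body Higgs width times the smallest diagonal element of $\M^{-1}$, and it approaches zero only when that element vanishes. Two singlets always leave a floor, whereas four never need to.

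Closed-form couplings realize this scaling and give percent-level invisible branching ratios within the limits on radiative decays, $\mu\to3e$, and $\mu$-$e$ conversion. For thermal DM, the width into final states containing $N_1$ is fixed by the masses and the diphoton rate. Better measurements of the invisible and diphoton modes can therefore test this part of the model without any assumption about its flavor structure.

\appendix

\section{Loop functions\label{loop}}

The functions of Ref.~\cite{tv} have the integral forms
\begin{align}
F(x)&=\frac{1-6x+3x^2+2x^3-6x^2\ln x}{6(1-x)^4}=\int_0^1\frac{z^2(1-z)\,dz}{z+(1-z)x},\\
G(x)&=\frac{2-9x+18x^2-11x^3+6x^3\ln x}{6(1-x)^4}=\int_0^1\frac{z^3\,dz}{z+(1-z)x}.
\end{align}
Hence $g=G/F$ is the mean of $\chi=z/(1-z)$ in the probability distribution proportional to the integrand of $F$. The logarithmic derivative of that integrand with respect to $x$ is $-1/(\chi+x)$, so $g'(x)$ is the covariance of $\chi$ and $-1/(\chi+x)$. Both are strictly increasing in $z$, and therefore $g'(x)>0$ for $x>0$. Since $g(0)=2$, we also have $G>F$.

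Section~\ref{dm} uses
\begin{equation}\label{Fbound}
F(x)\,\frac{(1+x)^2}{\sqrt{1+x^2}}\ge\frac16\qquad(0\le x\le1).
\end{equation}
Jensen's inequality with the weight $6z(1-z)$ gives $F\ge1/[6(1+2x)]$. This proves Eq.~(\ref{Fbound}) for $x\le1/2$, because $(1+x)^4-(1+2x)^2(1+x^2)=x^2-3x^4\ge0$ there. For $1/2\le x\le1$, we have $F\ge1/12$ and the second factor exceeds 2.

\section{Extensions of the cofactor criterion\label{ext}}

\emph{Heavy singlets.} Fix $y_1>0$, $M_1$, the scalar masses, and an invertible $\M$ with $m_{\rm off}>0$. Let $M_2$ and $M_3$ vary above some fixed mass larger than $M_1$, and require $|Y_{\alpha k}|^2\le4\pi$. The $\gamma_k$ are bounded away from zero, so Eq.~(\ref{ck}) gives $c_k\le c\,\epsilon$ with $c$ independent of $M_2$ and $M_3$. Thus
\begin{equation}
m_{\rm off}\le\frac{\lambda_5v^2}{32\pi^2}\sum_kL_k\min\bigl(c\,\epsilon/F_k,\,4\pi\bigr).
\end{equation}
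As functions of the singlet mass, $L$ tends to zero at infinity and $L/F$ is bounded on bounded intervals. The sum therefore tends to zero with $\epsilon$, uniformly in $M_2$ and $M_3$, and this forces $\lambda_5\to\infty$. The ratio $L/F$ is positive and diverges at large mass, so it has a positive minimum for masses not below $M_1$. Hence $\zeta\to0$, and Eq.~(\ref{step2}) requires $\omega=0$.

\emph{Texture zeros.} Now fix all masses and let $\M$ be any invertible matrix in which each flavor mixes with at least one other, as oscillation data require.

Suppose first that $\W_{\tau\tau}=0$, so that $\M_{ee}\M_{\mu\mu}=\M_{e\mu}^2$. The elements $\M_{ee}$ and $\M_{\mu\mu}$ cannot both vanish, since $\M$ would then be singular. Equation~(\ref{sol}) therefore applies, with $e$ and $\mu$ interchanged if necessary, and gives $\epsilon\to0$.

Conversely, take a sequence with $\epsilon\to0$ at fixed $y_1>0$. If $\zeta/\tr D\to0$ along a subsequence, then Eq.~(\ref{step2}), which did not use $m_{\rm off}>0$, gives $\omega=0$. Otherwise $X/\sqrt{\tr D}$ and $r\,\tr D$ are both bounded, and a subsequence has limits $\hat X$ and $\hat r$. These satisfy $\M=\hat X\hat r\hat X^{\rm T}$, so $\hat X$ is invertible. With $g={\rm diag}(g_k)$, both $\hat D=\hat X\hat X^\dagger$ and $\hat Xg\hat X^\dagger$ are diagonal. Then $V=\hat D^{-1/2}\hat X$ is unitary and $VgV^\dagger$ is diagonal. Because $g_1$ is a simple eigenvalue, the first column of $V$ lies along a single flavor $\alpha$, and the other columns have no $\alpha$ component. This makes $\M_{\alpha\beta}=0$ for both $\beta\ne\alpha$, contrary to assumption.

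\section{Three-body phase space\label{ps}}

For $m_h/2<m<m_h-M$ define
\begin{gather}
x=\frac{M^2}{m^2},\qquad \cosh T=\frac{m_h^2+m^2-M^2}{2m_hm},\qquad \sigma=\ln\frac{m_h}{m},\nonumber\\
\cos\theta=\frac{m_h}{2m},\qquad \tan\phi=\frac{\tanh(T/2)}{\tan(\theta/2)},
\end{gather}
with $\theta$ and $\phi$ in $(0,\pi/2)$. In Eq.~(\ref{J}), insert
\begin{equation}
\frac{(s-M^2)^2}{s(s-m^2)^2}=\frac{x^2}{s}+\frac{1-x^2}{s-m^2}+\frac{m^2(1-x)^2}{(s-m^2)^2}
\end{equation}
and substitute $s=m_h^2+m^2-2m_hm\cosh z$ with $0\le z\le T$. The result is
\begin{equation}
J=\frac{2m}{m_h}\bigl[x^2I_0+(1-x^2)I_1\bigr]+\frac{m^2}{m_h^2}(1-x)^2I_2 ,
\end{equation}
where
\begin{align}
I_0&=\int_0^T\frac{\sinh^2z\,dz}{\cosh\sigma-\cosh z}
=\sinh\sigma\,\ln\frac{\sinh[(\sigma+T)/2]}{\sinh[(\sigma-T)/2]}-T\cosh\sigma-\sinh T,\nonumber\\
I_1&=\int_0^T\frac{\sinh^2z\,dz}{\cos\theta-\cosh z}=2\phi\sin\theta-T\cos\theta-\sinh T,\\
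I_2&=\int_0^T\frac{\sinh^2z\,dz}{(\cos\theta-\cosh z)^2}=2\phi\cot\theta+T-\frac{\sinh T}{\cosh T-\cos\theta}.\nonumber
\end{align}

\end{document}
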